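\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\an}{{\rm an}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\MH}{\mathfrak{H}}
\newcommand{\MHb}{\overline{\mathfrak{H}}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Thm}{Theorem}

\begin{document}

\title{The Riemann Existence Theorem for Mumford Curves and Handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p>5$, the connected components of the spaces of $G$-covers by Mumford curves over $\mathbb{C}_p$ are shown to correspond bijectively to the actions of $G$ on handlebodies. For $p\le5$ this fails. For all $p$, the topological types of Mumford covers are those glued from Mumford covers of the line with at most three branch points, and over a base of large genus they are exactly the actions which extend to a compact $3$-manifold.
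\end{abstract}

\maketitle

\section{Introduction}

Over the complex numbers, the Riemann Existence Theorem (RET) says more than which Hurwitz spaces are non-empty. It identifies the connected components of the space of $G$-covers with the topological types of $G$-actions on surfaces. This article gives the corresponding statement for the Mumford-Hurwitz space $\MH_g(G,\bC)$, which parametrises the $G$-covers of curves of genus $g$ by Mumford curves with ramification type $\bC$.

\smallskip
Bradley \cite{Br} asks when this space is non-empty. His virtual RET reduces the case $g=0$ to so-called regular covers, and for $g>0$ his criterion is confined to covers of type {\bf Am}. The underlying discontinuous groups have been analysed by Herrlich \cite{He82}, Kato \cite{Ka99,Ka05}, and van der Put and Voskuil \cite{PV}. Their structure does not by itself tell in which component of the Hurwitz space a Mumford cover lies. Kremer \cite{Kr} finds the component for certain covers of elliptic curves, by showing that the Galois group leaves only one possibility.

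\smallskip
Our main result is that {\em for $p>5$, and for all $G$, $g$ and $\bC$, the connected components of $\MH_g(G,\bC)$ correspond bijectively to the $G$-actions on handlebodies with these boundary data} (Theorem \ref{main}). In particular, a component of the Hurwitz space contains a Mumford curve if and only if its action extends to a handlebody. A resemblance between the two subjects is long known: actions on handlebodies are also described by graphs of finite groups \cite{MMZ}.

\smallskip
For arbitrary $p$, we show that every Mumford cover degenerates, within the Mumford locus, to a union of covers of the line with at most three branch points (Theorem \ref{gluing}). This gives a criterion for non-emptiness without the hypothesis {\bf Am}. For $p\le5$ the criterion takes the three-point Mumford covers as its input. Their groups are the subject of \cite{Ka99}, and we neither use nor reprove that classification. We show instead that their topological types depend on the identification of $\mathbb{C}_p$ with $\mathbb{C}$ (Theorem \ref{small}). So the bound $p>5$ is sharp, and below it no purely topological RET exists.

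\smallskip
This dependence disappears in large genus. For every $p$, a finite group action on a Mumford curve extends to a compact $3$-manifold. If $g$ exceeds a bound depending only on $G$, which we do not make explicit, the converse holds (Theorem \ref{stable}). The non-emptiness of $\MH_g(G,\bC)$ is then a linear condition on $\bC$. Here we rely on the stable classification of actions by Catanese, L\"onne and Perroni \cite{CLP}.

\medskip
Throughout, $G$ is a finite group and $K=\mathbb{C}_p$. We fix a field isomorphism $\iota\colon K\to\mathbb{C}$ and put ${\bf e}(q)=\iota^{-1}(\exp 2\pi iq)$. Analytic spaces are those of Berkovich \cite{Be90,Be93}. The projective line and Tate curves count as Mumford curves. Thus a smooth connected projective curve is a Mumford curve if and only if all its points of type $2$ have rational residue curves.

\section{Hurwitz spaces and their boundary}

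\subsection{Covers and configurations}

A {\em $G$-curve} is a smooth projective curve, possibly disconnected, with an action of $G$ which is free outside a finite set. For a point $x$, let $c_x$ be the generator of $G_x$ acting on the tangent line by ${\bf e}(1/|G_x|)$. The {\em ramification type} $\bC=(C_1,\dots,C_r)$ is the unordered list of the conjugacy classes of the $c_x\ne1$, one for each orbit.

Through $\iota$, a $G$-curve gives an oriented $G$-surface. Its class under orientation preserving equivariant homeomorphisms is the {\em type} of the curve. The type of a connected $G$-curve with quotient of genus $g$ is described by a {\em generating system} of $G$,
$$
\bv=(c_1,\dots,c_r;a_1,b_1,\dots,a_g,b_g),\qquad c_i\in C_i,\quad \prod_i c_i\prod_j[a_j,b_j]=1,
$$
where $[a,b]=aba^{-1}b^{-1}$. We call $(a,b,c)\in G^3$ a {\em spherical triple} if $abc=1$ and $1/\ord a+1/\ord b+1/\ord c>1$. Entries equal to $1$ are allowed. These triples describe the faithful actions of subgroups of $G$ on $\PP$.

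\smallskip
Let $H=H_g(G,\bC)$ be the coarse moduli space over $K$ of connected $G$-curves with quotient of genus $g$ and ramification type $\bC$. The branch points are not ordered, and we always assume that the $G$-curves in $H$ have genus $h\ge2$. Let $\overline H$ be the closure of $H$ in the moduli space of stable curves with $G$-action. In characteristic zero the equivariant deformation spaces are smooth. So $\overline H$ is normal, it is open and closed in that moduli space, and its connected components correspond to the types; see \cite{BR}.

Let $\MHb\subseteq\overline H^\an$ be the set of curves whose stable reduction has only rational components. It is open, being the preimage of a closed set under reduction. The {\em Mumford-Hurwitz space} is $\MH=\MH_g(G,\bC)=\MHb\cap H^\an$.

\begin{Def}
A {\em configuration} is a $G$-curve $Z$ with a finite invariant set of disjoint pairs $\{z,z'\}$ of marked points, such that $z'\notin Gz$ and $c_{z'}=c_z^{-1}$. Its {\em sum} $Z^\sharp$ is the $G$-surface obtained by joining the points of each pair by a tube.

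A component of $Z$ is {\em elementary} if it is a Mumford curve whose quotient by its stabiliser is $\PP$ with at most three branch points. We call $Z$ {\em elementary} if all its components are, and {\em spherical} if they are all rational.
\end{Def}

Suppose that the type $Z^\sharp$ occurs in $H$. Identifying the points of each pair gives a nodal curve whose equivariant smoothings have type $Z^\sharp$. Its stabilisation is therefore a point $[Z]$ of the component of $\overline H$ belonging to $Z^\sharp$. We have $[Z]\in\MHb$ if and only if all components of $Z$ are Mumford curves. Moreover,
\begin{equation}\label{pi0}
\pi_0(\MH)=\pi_0(\MHb),
\end{equation}
because a nowhere dense closed analytic subset does not disconnect a normal space \cite[\S3.3]{Be90}.

\subsection{$*$-graphs}

Let $L\supseteq K$ be complete and algebraically closed, and let $X=\Omega/\Gamma$ be a Mumford $G$-curve over $L$ with its Schottky uniformisation \cite{GP}. The lifts of $G$ form a group $N\subset\PGL_2(L)$ with $N/\Gamma=G$. It acts on the metric tree of non-classical points of $\mathbb{P}^{1,\an}_L$, and the stabilisers $N_x$ embed into $G$. The {\em axis} of a non-trivial element joins its two classical fixed points. We use the following standard facts, cf.\ \cite{He82,Ka05}.

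\begin{itemize}
\item[(F1)] An element $\ne1$ of finite order fixes exactly the points of the tree within a certain distance of its axis. This distance is positive if and only if the order is a power of $p$.
\item[(F2)] The kernel of the action of $N_x$ on the directions at a point $x$ of type $2$ is a $p$-group. A finite group fixing a direction has a normal Sylow $p$-subgroup with cyclic quotient.
\item[(F3)] A non-cyclic finite subgroup of $\PGL_2(L)$ is a dihedral group $D_m$ of order $2m$, or $A_4$, $S_4$ or $A_5$. Each of its axes is reversed by one of its elements, except for the axes of the involutions in $D_m$ with $m$ odd and of the elements of order $3$ in $A_4$.
\end{itemize}

For $N\ne1$, Kato's tree $T^*=T^*(N)$ is the convex hull of all axes. It is locally finite, and the $*$-graph $T^*/N$ is a finite graph with one cusp for each branch point. We choose the vertices, of type $2$, so that $N$ acts without inversion. The stabiliser is then constant along each open edge.

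\smallskip
Let now $L=K$, and let $T$ be any invariant subtree on which $N$ acts without inversion and with finite quotient graph. The ends of $T$ are the limit points of $N$, and the genus $g$ of $X/G$ is the first Betti number of $T/N$. Choose equivariantly a {\em cut point} of type $3$ on each edge. For an oriented edge $e$, let $D_e\subset\PP(K)$ be the set of points beyond its cut point. Let $\Omega_v$ be the complement of the $D_e$ with origin $o(e)=v$. Then
\begin{equation}\label{cut}
\Omega(K)=\coprod_v\Omega_v,\qquad \PP(K)=\Omega_v\sqcup\coprod_{o(e)=v}D_e,\qquad \PP(K)=D_e\sqcup D_{\bar e}.
\end{equation}
Let $b(F)$ be $0$, $2$ or $3$, according as the finite group $F$ is trivial, non-trivial cyclic, or non-cyclic. Counting the non-free orbits in (\ref{cut}) gives the formula of \cite[Theorem 1]{Br} for the number of branch points:
\begin{equation}\label{count}
r=\sum_v b(N_v)-\sum_e b(N_e).
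\end{equation}
The sums run over the vertices and the unoriented edges of $T/N$.

\subsection{Pinching necks}

\begin{Def}
A {\em neck} of a configuration over $L$ is an open annulus $\{|q|<|z|<1\}$ without marked points, together with its coordinate $z$, such that its translates are equal or disjoint and its stabiliser multiplies $z$ by roots of unity. A {\em system of necks} is a finite invariant family of disjoint necks.
\end{Def}

Put $w=q/z$. To {\em pinch} a system is to cut each neck, to complete the two sides by the discs $|z|<1$ and $|w|<1$, and to mark the two centres as a new pair. The resulting configuration does not change if the necks are shrunk to concentric subannuli.

\begin{Lemma}\label{pinch}
If $Z'$ is obtained from $Z$ by pinching, then $[Z]$ and $[Z']$ are fibres of one family of stable curves with $G$-action over the closed unit disc. If all components of $Z$ are Mumford curves, or if all are rational, the same holds for the normalisation of each fibre.
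\end{Lemma}

\begin{proof}
Choose $|q|^{1/2}<s<1$ and remove the part $|z|,|w|\le s$ from each neck. Take the product of what remains with the disc $|t|\le1$. Along the collars $s<|z|<1$ and $s<|w|<1$, glue in
$$
\{(z,w,t)\mid zw=tq,\ |z|<1,\ |w|<1\}.
$$
This is a flat proper family of nodal curves with $G$-action. Constant sections provide an ample divisor, so it is algebraic \cite{Co}. Identify the old pairs and stabilise. The fibres at $1$ and $0$ are $[Z]$ and $[Z']$. The construction adds no residue curve of positive genus and preserves the arithmetic genus of each component of $Z$, which gives the last assertion.
\end{proof}

Call an edge or cusp of $T^*$ {\em straight} if its stabiliser is trivial, or if it is cyclic and the edge lies on its axis. Cusps are straight. By (F1) and (F2), the stabiliser of an edge which is not straight has order divisible by $p$.

The points retracting to an open straight edge form an annulus in $\Omega$. Give it a M\"obius coordinate, with zero and pole at the ends of the axis if there is one. After shrinking, its image is a neck of $X$. Pinching all these necks breaks $X$ into curves which we call its {\em pieces}. Each cusp contributes a projective line. The other pieces belong to the connected components $T_1$ of the complement of the open straight edges and cusps in $T^*$. Let $N_1$ be the stabiliser of $T_1$, so that $T_1/N_1$ is finite, and let $\Omega_1$ be the complement of the ends of $T_1$. The new discs can be identified with the discs of $\PP$ behind the necks. Hence the piece is
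$$
X_1=\Omega_1/(\Gamma\cap N_1),\qquad\text{with stabiliser } G_1=N_1/(\Gamma\cap N_1).
$$

\section{The Mumford locus}

\subsection{Reduction to three branch points}

\begin{Def}
The prime $p$ is {\em good} for $G$ if each subgroup of $G$ which embeds into $\PGL_2(K)$ has at most one subgroup of order $p$.

A point of an analytic $G$-curve is {\em pendant} if $p=2$ and its stabiliser is $D_m$ with $m\ge3$ odd, or if $p=3$ and its stabiliser is $A_4$.
\end{Def}

Every $p>5$ is good for every group. The prime $5$ is good if $G$ contains no $A_5$, the prime $3$ if $G$ contains no $A_4$, and the prime $2$ if $G$ has at most one involution.

\begin{Prop}\label{pieces}
{\rm(1)} If $p$ is good for $G$, then all pieces of a Mumford $G$-curve over $L$ are rational.

{\rm(2)} For any $p$, a piece over $K$ without pendant points is elementary.
\end{Prop}

\begin{proof}
If $T_1$ is a single vertex, then $N_1$ is finite and $X_1=\PP$. So assume that $T_1$ has edges. All its stabilisers then have order divisible by $p$, and they lie in $N_1$.

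(1) Each stabiliser has exactly one subgroup of order $p$. As $T_1$ is connected, it is the same subgroup throughout, and $N_1$ preserves its axis $A$. The stabiliser of an edge of $T_1$ on $A$ would fix both ends of $A$, making the edge straight. Hence $T_1$ projects to a single point of $A$. This point is fixed by $N_1$, so $N_1$ is finite.

(2) Let $X_1/G_1$ have genus $g_1$ and $r_1$ branch points. As in \cite{Kr}, we use (\ref{count}). Counting in $T_1/N_1$, it gives
$$
3g_1-3+r_1=\#\{\text{edges with cyclic group}\}-\#\{\text{vertices with cyclic group}\}.
$$
Let $e$ be an edge of $T_1$ with cyclic group. It lies off the axis $A$ of $N_e$, so $N_e$ is a $p$-group. Let $v$ be the extremity of $e$ farther from $A$. An element of $N_v$ preserving $A$ fixes $e$, and so does not reverse $A$. If $N_v$ were not cyclic, $v$ would be pendant by (F3). Thus $N_v$ is cyclic, and $e$ is the unique edge at $v$ pointing to its axis. The equivariant map $e\mapsto v$ is therefore injective, and $3g_1-3+r_1\le0$.

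It remains to exclude $(g_1,r_1)=(1,0)$. In that case $G_1$ acts on a Tate curve by translations, so all non-trivial elements of $N_1$ have the same axis. This axis lies in $T_1$ and its edges are straight, a contradiction.
\end{proof}

A pendant point need not be separated from the rest of its piece by necks. We first move it to a position where it is.

\begin{Lemma}\label{slide}
Let $Z$ be a configuration over $K$ with $[Z]\in\MHb$, and let a component $X_1$ of $Z$ be a piece with a pendant point $x$. By changing only the translates of $X_1$, and without creating pendant points, one can pass to a configuration in the same connected component of $\MHb$ in which $x$ lies on an elementary component.
\end{Lemma}

\begin{proof}
Lift $x$ to $\Omega_1$ and let $F$ be its stabiliser. By (F2), $F$ fixes no direction at $x$, so $x$ is a vertex of $T_1$, and $F$ acts faithfully on the directions. The subgroups of order $p$ in $F$ are its Sylow subgroups and are their own normalisers. Each fixes exactly one direction, and by (F1) its axis does not contain $x$. So the edges of $T_1$ at $x$ form a single orbit $Fe$, where $P=N_e$ has order $p$ and $e$ points to the axis $A$ of $P$. Thus
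$$
N_1=N'*_PF,
$$
where $N'$ is the stabiliser of the component $T'$ of $T_1\setminus N_1(\{x\}\cup e)$ adjacent to the open edge $e$. Let $\Omega'$ be the domain of discontinuity of $N'$.

Choose a coordinate $z$ such that $A$ joins $0$ and $\infty$, and $x$ is the boundary of $D^-=\{|z-1|\le\rho_0\}$. Let $y_0\in e$ be a point of type $2$. It bounds $D=\{|z-1|\le\rho\}$, with $\rho_0<\rho<1$. The disc $D$ misses $T^*(N')$. Indeed, the hyperbolic elements of $N'$ have their axes in $T'$. An element of finite order fixes a point of $T'$; if its axis met $D$, it would fix $y_0$ and lie in $P$, whose axis misses $D$.

\smallskip
{\em The parameter space.} Let $o$ be the point of $A$ nearest to $y_0$. Choose $o_1\in A\setminus\{o\}$ of type $2$, not a vertex of $T^*(N')$, such that $d(o,o_1)$ is smaller than the distance of $y_0$ from the extremities of $e$. Let $\pi$ be the path from $y_0$ to $o_1$. Finitely many components of $\mathbb{P}^{1,\an}\setminus\pi$ meet $T^*(N')$. They are open discs, and their complement $W$ is a connected affinoid in $\mathbb{G}_m^\an$. It contains $1$, and also a $K$-point $t_1$ whose projection to $A$ is $o_1$.

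We claim that for every point $t$ of $W$, with values in any $L$, the disc $tD$ misses $T^*(N')$ and has stabiliser $P$ in $N'$. Let $y$ be the projection of $t$ to $\pi$. The point $ty_0$ lies on the ray from $y$ to $t$, and
$$
d(y,ty_0)=d(A,y_0)-d(A,y).
$$
If $y=y_0$, then $tD=D$. Otherwise $tD$ lies in a component of the complement of $\pi$ which misses $T^*(N')$. In both cases the path from $ty_0$ to any axis of $N'$ passes through $y$. By (F1), an element of $N'$ fixing $ty_0$ therefore fixes the ball of radius $d(y,ty_0)$ about $y$. This ball contains $y_0$ if $y\in[o,y_0]$, and it meets $e$ if $y\in[o,o_1]$, by the choice of $o_1$. So the element lies in $P$. Conversely, $P$ commutes with multiplication by $t$, and the claim follows. The $N'$-translates of $tD$ have the same distance from $T^*(N')$, so they are equal or disjoint.

\smallskip
{\em The family.} Glue the spaces
$$
G_1\times^{N'}\bigl(\Omega'\setminus N'tD^-\bigr)\quad\text{and}\quad
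G_1\times^F\bigl(\mathbb{P}^{1,\an}\setminus F\{|z-1|\ge\rho\}\bigr)
$$
equivariantly, by sending the annulus $\rho_0<|z-1|<\rho$ of the second into the first through $z\mapsto tz$. By the claim, this is a smooth proper family of Mumford $G_1$-curves over $W$. It is algebraic as in Lemma \ref{pinch}, and its fibre at $1$ is $X_1$. The points of $tD$ have cyclic stabilisers, so all fibres have the same pendant points.

Marked points with non-trivial stabiliser extend to constant sections, as $tD$ contains no end of $T^*(N')$. The other marked points can be moved freely on $X_1$, in a connected family, and we move them beforehand into the second space. We obtain a map $W\to\MHb$.

\smallskip
{\em The fibre at $t_1$.} Let $e'\subset A$ be the edge or cusp of $T^*(N')$ through $o_1$. An element of its stabiliser $P'$ maps $t_1D$ to a disc $tD$ with $t\in W$. By the claim it normalises $P$, so it fixes both ends of $A$. Hence $P'$ is cyclic and $e'$ is straight. Two short segments of $e'$, one on each side of $o_1$, give necks which avoid all translates of $t_1D$. Pinch them. The quotient of the component through $x$ is now glued along an annulus from $\PP/P'$ and $\PP/F$, each with one disc removed. It is rational, and it has $2+3-2=3$ branch points.
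\end{proof}

\begin{Thm}[RET by gluing]\label{gluing}
For every $p$, each connected component of $\MHb$ contains a point $[Z]$ with $Z$ elementary. A type occurring in $H$ is the type of a Mumford curve if and only if it is the sum of an elementary configuration.
\end{Thm}

\begin{proof}
By (\ref{pi0}), the component contains a smooth curve over $K$, which is a configuration without pairs. Using Lemma \ref{pinch}, replace all non-elementary components by their pieces. If a piece is not elementary, it has a pendant point by Proposition \ref{pieces}, and we apply Lemma \ref{slide}. This lowers the finite number of pendant points on non-elementary components, and pinching never raises it. Repeating the two steps, we reach an elementary configuration.

Conversely, if $Z$ is elementary, then $[Z]\in\MHb$. By (\ref{pi0}), the component of $H$ belonging to $Z^\sharp$ meets $\MH$.
\end{proof}

Let a {\em block} be a subgroup $G'\subseteq G$ with a list of at most three elements representing the ramification type of a Mumford $G'$-curve with quotient $\PP$. The non-trivial entries of a spherical triple, with the group they generate, form a block. We call it spherical, as well as the blocks obtained by conjugating its entries in $G'$.

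\begin{Cor}
The space $\MH_g(G,\bC)$ is non-empty if and only if there are a finite connected graph with first Betti number $g$ and $r$ cusps, subgroups $G_v\subseteq G$ for its vertices, elements $c_f\in G_v$ for the half-edges and cusps $f$ at $v$, and elements $t_e\in G$ for its edges, trivial on a spanning tree, such that:
\begin{enumerate}
\item $G_v$ and the non-trivial $c_f$ at $v$ form a block;
\item $c_{f'}=t_ec_f^{-1}t_e^{-1}$ for each edge $e=(f,f')$;
\item the elements at the cusps represent $\bC$;
\item the $G_v$ and the $t_e$ generate $G$.
\end{enumerate}
If $p$ is good for $G$, spherical blocks suffice.
\end{Cor}

\begin{proof}
These data describe an elementary configuration $\coprod_vG\times^{G_v}X_v$. The graph is the quotient of its dual graph, $c_f=c_{z_f}$ for a point $z_f\in X_v$, and $t_ez_f$ is paired with $z_{f'}$. Condition (4) says that the sum is connected. Apply Theorem \ref{gluing} and Proposition \ref{pieces}(1).
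\end{proof}

\subsection{Handlebodies}

A {\em $G$-handlebody} is an oriented three-dimensional handlebody with a faithful, smooth, orientation preserving action of $G$. We consider it up to orientation preserving equivariant homeomorphism. Two results from topology are needed. Every $G$-handlebody is cut into balls by an invariant system of disjoint discs \cite{MY,MMZ}, and smooth actions of finite groups on the $3$-ball are conjugate to linear ones \cite{DL}. Thus the boundaries of $G$-handlebodies are the connected surfaces $Z^\sharp$ with $Z$ spherical.

Let $B\subseteq\overline H$ be the closed subvariety of stable curves having only rational components. Note that $B^\an\subseteq\MHb$.

\begin{Prop}\label{topology}
The connected components of $B$ correspond bijectively to the $G$-handlebodies whose boundary has a type occurring in $H$. Each component of $B$ lies in the component of $\overline H$ given by that boundary.
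\end{Prop}

\begin{proof}
We work over $\mathbb{C}$. A {\em cut system} on a $G$-surface $S$ is a finite invariant union $\mu$ of disjoint simple closed curves with planar complementary regions. Equivalently, the curves span a Lagrangian subspace of $H_1(S,\mathbb{Q})$. Collapsing $\mu$ and stabilising defines a stratum of $B$. By the description of $\overline H$ through the augmented Teichm\"uller space of $S/G$ (see \cite{HV}), all strata arise in this way, they are connected, and the closure of a stratum is obtained by enlarging $\mu$. So $\pi_0(B)$ is the set of pairs $(S,\mu)$ modulo the equivalence generated by isomorphism and inclusion of cut systems.

Attaching discs along $\mu$ and filling in balls gives a $G$-handlebody $V_\mu$ with boundary $S$. If $\mu$ bounds an invariant disc system in a $G$-handlebody $V$, then the discs cut $V$ into balls, and $V\cong V_\mu$ by linearity. Hence $V_\mu$ depends only on the class of $(S,\mu)$, and every $V$ occurs.

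It remains to show that two cut systems bounding invariant disc systems $\cD,\cD'$ in the same $V$ are equivalent. We carry out the usual disc surgery equivariantly. After doubling the discs, no element exchanges the sides of a disc. Each disc then has at most one point with non-trivial stabiliser. So we may assume that $\cD$ and $\cD'$ are transverse and that $G$ acts freely on $\cD\cap\cD'$.

If the intersection contains circles, take one which is innermost on $\cD'$. Compress $\cD$ along the translates of the subdisc it bounds, and discard the spheres. This keeps $\partial\cD$ and lowers the number of components of the intersection.

If there are only arcs, take one which cuts off an outermost subdisc $E$ of $\cD'$. No element $\ne1$ preserves an arc, since it would fix a point of it. So the translates of $E$ are disjoint, and those which meet a given disc of $\cD$ do so from the same side. Surgery along them yields an invariant disc system $\cD_1$ with fewer arcs of intersection, and $\partial\cD_1$ can be pushed off $\partial\cD$ to that side. Each curve of $\partial\cD$ is homologous to a sum of curves of $\partial\cD_1$. Hence $\partial\cD_1$ is a cut system, equivalent to $\partial\cD$ through their union. By induction we reach a system disjoint from $\cD'$, and take the union once more.
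\end{proof}

\begin{Thm}[RET for Mumford curves]\label{main}
Let $p$ be good for $G$, for example $p>5$. Then the connected components of $\MH_g(G,\bC)$ correspond bijectively to the $G$-handlebodies whose boundary has quotient of genus $g$ and ramification type $\bC$. The curves in the component belonging to $V$ have type $\partial V$.

For arbitrary $p$, each of these boundaries is the type of a Mumford curve.
\end{Thm}

\begin{proof}
The inclusion $B^\an\subseteq\MHb$ and (\ref{pi0}) give a map $\alpha\colon\pi_0(B)\to\pi_0(\MH)$. With Proposition \ref{topology}, this proves the last assertion. For good $p$ we construct an inverse $\beta$ of $\alpha$.

Let $X$ be a curve over some $L$ representing a point of $\MH$. Call a system of necks of $X$ {\em full} if pinching it gives a spherical configuration. Full systems exist by Proposition \ref{pieces}(1). Each determines an $L$-point of $B$, and hence a component $\beta(X)\in\pi_0(B)$.

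\smallskip
{\em The component does not depend on the system.} Given two full systems, choose an invariant skeleton of $X$ containing the cores of all their necks. Shrink the necks so that they lie over short segments in the interior of its edges, with disjoint orbits. The union of the two systems is then a system of necks. Pinch either system first and the other afterwards. By Lemma \ref{pinch}, the second step is a connected family inside $B$. So both systems give the same component as their union.

\smallskip
{\em The function $\beta$ is locally constant on $\MH$.} As \'etale maps are open, we may check this on an analytic \'etale chart $M$ of the moduli stack, with family $\mathcal X\to M$. Let $s\in M$ lie over $\MH$. Take a full system on the fibre over the completed algebraic closure of $\mathcal H(s)$. After shrinking, its necks lie in disjoint closed annuli $R$ on which their coordinates $z$ are still coordinates.

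Approximate $z$ on $R$ by a rational function with coefficients algebraic over the residue field of $\mathcal O_{M,s}$, and project this function to the eigenspace of $z$ for the stabiliser of $R$. A close enough approximation is again a coordinate on $R$. The system remains full, since fullness only means that the complement of the necks contains no loop. After an \'etale base change we may therefore assume that $R$ is defined over $\mathcal H(s)$ and that $z$ is a function on a neighbourhood of $R$ in $\mathcal X$.

The induced map to $\mathbb{A}^1_M$ is \'etale along $R$, injective on $R$, and has trivial residue field extensions there. It is thus a local isomorphism along $R$ \cite[\S3.4]{Be93}, and, $R$ being compact, an open immersion near $R$. By compactness again, the necks extend to disjoint relative annuli over a connected neighbourhood $M'$ of $s$. Pinching these gives a smooth proper family of configurations over $M'$. Its fibre at $s$ is spherical, hence so are all its fibres. We obtain a map $M'\to B^\an$, and $\beta$ is constant on $M'$.

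\smallskip
So $\beta$ is a map $\pi_0(\MH)\to\pi_0(B)$, and $\alpha\beta$ is the identity by Lemma \ref{pinch}. On the other hand, each component of $B$ contains $[Z]$ for a spherical $Z$: collapse a doubled cut system. Choose equivariantly small disjoint discs $|z|<1$, $|w|<1$ about the two points of each pair, with $z,w$ eigenfunctions of their stabiliser, and join them by $zw=q$ with $0<|q|<1$. The result is a smooth Mumford curve with a full system which pinches to $Z$. Hence $\beta$ is surjective, and $\alpha$ and $\beta$ are mutually inverse.
\end{proof}

\subsection{The primes $2$, $3$ and $5$}

For each $p\le5$ there are Mumford curves of genus $\ge2$ which are Galois covers of $\PP$ with three branch points \cite{He80,Ka99,Ka05}. For them $\overline H=H$ is finite and $B$ is empty, so their actions do not extend to handlebodies. No other topological condition can repair this.

\begin{Thm}\label{small}
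Let $p\le5$. There are a finite group and a type with $g=0$, $r=3$ which is the type of a Mumford curve for one choice of $\iota$, but not for another.
\end{Thm}

\begin{proof}
Let $X=\Omega/\Gamma$ be a three-point Mumford $G$-curve of genus $\ge2$. It is defined, with its action, over a number field $k\subset K$. Fix a prime $\ell\ne p$, and put $\Gamma_n=[\Gamma,\Gamma]\Gamma^{\ell^n}$. Then $X_n=\Omega/\Gamma_n$ is a three-point Mumford cover with group $G_n=N/\Gamma_n$. A three-point cover is determined by its type, and the type of $X_n$ under $\iota$ is that of the conjugate $X_n^\sigma$ under $\iota\sigma^{-1}$. So it suffices to find $n$ and a field automorphism $\sigma$ of $K$ over $k$ such that $X_n^\sigma$ is not a Mumford curve.

Suppose that $X'=X_n^\sigma$ is a Mumford curve $\Omega'/\Gamma'$. The \'etale map $X'\to X$ is equivariant and lifts to an \'etale map $f\colon\Omega'\to\Omega$. The Schwarzian derivative of $f$ is invariant under all lifts of $G_n$. It descends to a quadratic differential on $X'/G_n=\PP$ with at most three simple poles, and so it vanishes. Hence $f$ is the restriction of a M\"obius transformation. It is also surjective, being a topological covering of a component of $X'\times_X\Omega$ followed by a finite \'etale map. Thus $f$ is an isomorphism, and $X'\to X$ is a topological covering. This means that $\sigma$ preserves the subgroup $\Hom(\Gamma,\mathbb{Z}/\ell^n)$ of $H^1_{\text{\'et}}(X,\mathbb{Z}/\ell^n)$.

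If this held for all $n$ and $\sigma$, then $E=\Hom(\Gamma,\mathbb{Q}_\ell)$ would be a subrepresentation of $H^1=H^1_{\text{\'et}}(X,\mathbb{Q}_\ell)$ for the absolute Galois group of $k$. By the uniformisation of the Jacobian, an open subgroup of the inertia group at the place given by $k\subset K$ acts trivially on $E$ and on $H^1/E$. Since $H^1$ is semisimple \cite{Fa}, it acts trivially on $H^1$. By the criterion of N\'eron, Ogg and Shafarevich, the Jacobian has potentially good reduction. But its reduction is a torus.
\end{proof}

\subsection{The lifting invariant}

We use the lifting invariant of Conway-Parker and Fried, in the form given in \cite{CLP,Wo}. Let $\hat G$ be generated by symbols $\hat a$, $a\in G$, subject to
\begin{equation}\label{rel}
\hat b\,\hat a\,\hat b^{-1}=\widehat{bab^{-1}}
\end{equation}
and $\hat1=1$. The kernel $U$ of $\hat G\to G$ is central and finitely generated. The commutator subgroup of $\hat G$ is finite by Schur's theorem, and $\hat G^{\rm ab}$ is free abelian on the non-trivial conjugacy classes of $G$. Put
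$$
\eps(\bv)=\prod_i\hat c_i\prod_j[\hat a_j,\hat b_j]\in U.
$$
For any $G$-curve or $G$-surface $X$, let $\eps(X)$ be the product of these expressions over the components of $X/G$. Lemma \ref{bundle} will show that it is independent of choices. Let $U_0\subseteq U$ be generated by the elements $\hat a\hat b\hat c$ for all spherical triples. It contains the elements $u(c)=\hat c\,\widehat{c^{-1}}$, which depend only on the class of $c$.

For a configuration $Z$ we have
\begin{equation}\label{sum}
\eps(Z)=\eps(Z^\sharp)\prod u(c_z),
\end{equation}
with one factor for each orbit of pairs $\{z,z'\}$. Indeed, a tube between two components of the quotient deletes two entries $c,c^{-1}$. A tube within one component replaces entries $c,bc^{-1}b^{-1}$ by the handle $(c,b)$, and $\hat c\,\widehat{bc^{-1}b^{-1}}=[\hat c,\hat b]\,u(c)$.

\smallskip
Let $\chi\colon U\to K^\times$ be a character of finite order. Such characters separate the points of $U$. A line bundle {\em of weight $\chi$} on a $G$-curve is a $\hat G$-linearised line bundle on which $U$ acts through $\chi$.

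\begin{Lemma}\label{bundle}
Every $G$-curve $X$ carries a line bundle $\cL$ of weight $\chi$. For any such $\cL$, if $\lambda_x$ is the eigenvalue of $\hat c_x$ on the fibre at $x$, then
$$
\chi(\eps(X))={\bf e}\Bigl(-\frac{\deg\cL}{|G|}\Bigr)\prod_{x\in X/G}\lambda_x.
$$
\end{Lemma}

\begin{proof}
Let first $\chi=1$. By Hilbert's Theorem 90, $\cL$ is the bundle of an invariant divisor. For the divisor $Gx$ we have $\deg\cL/|G|=1/|G_x|$ and $\lambda_x={\bf e}(1/|G_x|)$, so the formula holds.

In general, we may assume that $X/G$ is connected. Let $\bv$ describe $X$, and put $\tilde G=\hat G/\ker\chi$. The system $(\eps(\bv)^{-1},\hat c_1,\dots,\hat c_r;\hat a_1,\dots,\hat b_g)$ defines a $\tilde G$-curve $\phi\colon\tilde X\to X$ with at most one additional branch point. An eigensheaf of $\phi_*\mathcal O_{\tilde X}$ has weight $\chi$. For any $\cL$ of weight $\chi$, apply the first case to the $\tilde G$-linearised bundle $\phi^*\cL$. Here $\deg\phi^*\cL/|\tilde G|=\deg\cL/|G|$, and the eigenvalues are the $\lambda_x$ together with $\chi(\eps(\bv))^{-1}$.
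\end{proof}

This expression can be evaluated $p$-adically. The result refines (\ref{count}).

\begin{Prop}\label{additive}
Let $p$ be arbitrary, and let $X$ be a Mumford $G$-curve over $K$, with $N$ and $T$ as in {\rm(\ref{cut})}. Put $Y_v=G\times^{N_v}\PP$ and $Y_e=G\times^{N_e}\PP$ for the vertices and unoriented edges of $T/N$. Then
$$
\eps(X)\prod_e\eps(Y_e)=\prod_v\eps(Y_v).
$$
In particular, $\eps(X)\in U_0$.
\end{Prop}

\begin{proof}
By (\ref{cut}), the curves $X\sqcup\coprod Y_e$ and $\coprod Y_v$ are assembled from the same regions, namely the $G\times^{N_v}\Omega_v$ and the $G\times^{N_e}D_e$ for oriented $e$.

Choose $\cL_v$ of weight $\chi$ on each $Y_v$. For an edge $e$ from $v$ to $w$, Hilbert's Theorem 90 gives an equivariant rational isomorphism between the pullbacks of $\cL_v$ and $\cL_w$ to $Y_e$. It is an isomorphism near the cut points, as these are of type $3$. Use these isomorphisms to glue the $\cL_v|_{\Omega_v}$ to a bundle $\cL$ on $X$, and to glue $\cL_v|_{D_e}$ and $\cL_w|_{D_{\bar e}}$ to a bundle $\cL_e$ on $Y_e$. These bundles are algebraic by GAGA and have weight $\chi$. By construction, the eigenvalues $\lambda_x$ on $X\sqcup\coprod Y_e$ are those on $\coprod Y_v$.

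To compare degrees, choose a rational section of each $\cL_v$, non-zero on every component. By the slope formula, the degree of a glued bundle is the sum of the degrees of these sections on its regions, plus one term for each cut point. If $\sigma,\sigma'$ are the sections on the two sides, this term is the slope of $\log|\sigma'/\sigma|$ towards the side of $\sigma'$. At a cut point of $X$ and at the corresponding cut point of $Y_e$, the same two sections occur, but on opposite sides. These terms cancel, so $\deg\cL+\sum\deg\cL_e=\sum\deg\cL_v$. Now apply Lemma \ref{bundle} for all $\chi$.
\end{proof}

\subsection{Large genus}

Two stability theorems will be used. Let $G_\bC$ be generated by symbols $\hat a$, $a\in G$, subject to the relations making the kernel of $G_\bC\to G$ central, and to (\ref{rel}) for $a$ in a class of $\bC$. The formula for $\eps(\bv)$ defines a finer invariant $\eps'(\bv)\in G_\bC$.

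\begin{itemize}
\item[(S1)] If $g$ is large in terms of $G$ and $r$, then two generating systems of genus $g$ with the same $\bC$ and $\eps'$ define the same type, up to an automorphism of $G$. This is the main theorem of \cite{CLP}.
\item[(S2)] If $g=0$ and every non-trivial class of $G$ occurs sufficiently often in $\bC$, then $\eps$ determines the type. This is the Conway-Parker theorem, as proved in \cite{Wo}.
\end{itemize}

\begin{Thm}[Stable RET]\label{stable}
For a type $S$ occurring in $H_g(G,\bC)$ and any prime $p$, consider the conditions:
\begin{itemize}
\item[(a)] $S$ bounds a $G$-handlebody;
\item[(b)] $S$ is the type of a Mumford curve over $\mathbb{C}_p$;
\item[(c)] $\eps(S)\in U_0$;
\item[(d)] $S$ bounds a compact oriented $3$-manifold with a smooth orientation preserving $G$-action.
\end{itemize}
Then {\rm(a)} $\Rightarrow$ {\rm(b)} $\Rightarrow$ {\rm(c)} $\Leftrightarrow$ {\rm(d)}. There are numbers $g_0,r_0$, depending only on $G$, such that all four conditions are equivalent if $g\ge g_0$, or if $g=0$ and each non-trivial class occurs at least $r_0$ times in $\bC$.
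\end{Thm}

For free actions, a homological obstruction to (d) of this kind is due to Samperton \cite{Sa}.

\begin{proof}
Theorem \ref{main} and Proposition \ref{additive} give (a) $\Rightarrow$ (b) $\Rightarrow$ (c).

\smallskip
(d) $\Rightarrow$ (c). Triangulate the manifold, which we may take connected, equivariantly and so that stabilisers fix simplices pointwise. Thicken the simplices to handles. The boundary of the $0$-handles consists of spheres and has invariant in $U_0$. By (\ref{sum}), the $1$-handles change it by an element of $U_0$. The other handles are permuted freely. They remove free tubes and free spheres from the boundary, which does not change $\eps$.

\smallskip
(c) $\Rightarrow$ (a) for large $g$. Let $\bv$ describe $S$. On $\PP$, the two fixed points of a rotation have inverse $c_x$. So the image of $U_0$ in $\hat G^{\rm ab}$ is fixed by inversion of classes, and each class $C$ occurs in $\bC$ as often as $C^{-1}$.

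{\em Step 1: bounding $r$.} We use a device of Conway and Parker. Suppose that a class $C$ of elements of order $m$ occurs more than $|G|\ge m|C|$ times. Then some $c\in C$ occurs $m+1$ times in $\bv$, and braiding collects $m$ copies into a string with product $1$. The other entries still generate $G$. They describe a connected surface, to which the surface of the string is attached along a free orbit. Moving the point of attachment to another point of its orbit conjugates the string by an arbitrary element of $G$. So we may assume that its entries are inverse to an adjacent entry in $C^{-1}$. Delete one such inverse pair. As $m\ge2$, what remains generates $G$, and it satisfies (c). If it is the sum of a spherical configuration, so is $\bv$: attach $G\times^{\langle c\rangle}\PP$ along a free orbit. Hence we may assume that every class occurs at most $|G|$ times.

{\em Step 2: realising $\eps$.} If $(a,b,c)$ is a spherical triple, so is $(c^{-1},b^{-1},a^{-1})$, and the product of their invariants is $u(a)u(b)u(c)$. Thus (c) gives
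$$
\eps(\bv)\prod_ju(d_j)=\eps(Z)
$$
for some $d_j\ne1$ and a non-empty $G$-curve $Z$ with rational components. Comparison in $\hat G^{\rm ab}$ shows that the ramification type of $Z$ consists of $\bC$ and the classes of the $d_j$ and $d_j^{-1}$. Pair off the orbits belonging to the latter, and add free pairs until the sum is connected. By (\ref{sum}), we get a generating system $\bw$ of some genus which satisfies (a), has ramification type $\bC$, and has $\eps(\bw)=\eps(\bv)$.

{\em Step 3: realising $\eps'$.} The element $\delta=\eps'(\bv)\eps'(\bw)^{-1}$ lies in the commutator subgroup of $G_\bC$ and in the kernel $J$ of $G_\bC\to\hat G$. The central subgroup $J$ is generated by $\hat1$ and the elements
$$
\kappa(b,a)=\hat b\,\hat a\,\hat b^{-1}\bigl(\widehat{bab^{-1}}\bigr)^{-1},
\qquad\text{where}\quad\kappa(b'b,a)=\kappa(b',bab^{-1})\,\kappa(b,a).
$$
Let $J_0\subseteq J$ be generated by the $[\hat a,\hat b]$ with $ab=ba$. Fix an element $a_0$ in each class not occurring in $\bC$. Then $J/J_0$ is generated by $\hat1$ and by one element $\kappa(b,a_0)$ for each conjugate $ba_0b^{-1}\ne a_0$. These generators are linearly independent in $G_\bC^{\rm ab}$, which is free on the classes in $\bC$ and the elements outside them. Hence $\delta\in J_0$.

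So appending commuting handles $(a,b)$ to $\bw$ achieves $\eps'(\bw)=\eps'(\bv)$. This preserves (a), since such a handle is the sum of the configuration $G\times^{\langle a\rangle}\PP$ in which $0$ is paired with the translate of $\infty$ by $b$.

{\em Step 4.} After Step 1 there are finitely many $\bC$. For each there are finitely many values of $\eps'$, as the commutator subgroup of $G_\bC$ is finite. Fix one $\bw$ for each value which occurs for a system satisfying (c). Let $g_0$ exceed the genera of these $\bw$ and the bounds in (S1). For $g\ge g_0$, append trivial handles to $\bw$ until its genus is $g$. Then (S1) shows that $\bv$ satisfies (a), a condition which is invariant under $\Aut G$.

\smallskip
(c) $\Rightarrow$ (d). After adding $g_0$ trivial handles, $S$ bounds a $G$-handlebody. Attach free orbits of $2$-handles to remove them from the boundary again.

\smallskip
(c) $\Rightarrow$ (a) for $g=0$. The $u(c)$ generate a subgroup of finite index in $U_0$, because this is true of the images in $\hat G^{\rm ab}$ and the commutator subgroup is finite. Hence $\eps(\bv)=\eps(\bw)\prod u(c)^{k_c}$. Here $\bw$ belongs to a fixed finite list of concatenations of spherical triples, and $c$ runs over representatives of the non-trivial classes up to inversion. For large $r_0$ all $k_c$ are at least $|G|$. Append $k_c$ conjugates of the pair $(c,c^{-1})$ to $\bw$, in such a way that the result generates $G$. It satisfies (a), and by (S2) it has type $S$.
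\end{proof}

The last paragraph shows that, in that range, a Mumford cover has a generating system made of spherical pairs and triples. This is a converse of \cite[Theorem 2]{Br}.

\begin{Cor}
In the free abelian group on the non-trivial conjugacy classes of $G$, let $\Lambda$ be spanned by the sums $[a]+[b]+[c]$ for spherical triples, where $[1]=0$. If $\MH_g(G,\bC)$ is non-empty for some $p$ and $g$, then $\sum_i[C_i]\in\Lambda$. Conversely, this condition implies $\MH_g(G,\bC)\ne\emptyset$ for all $p$ and all $g$ beyond a bound depending only on $G$.
\end{Cor}

\begin{proof}
The group $\Lambda$ is the image of $U_0$ in $\hat G^{\rm ab}$, which gives necessity. Conversely, delete pairs of inverse classes from $\bC$ until each class occurs at most once. Finitely many lists can result, and their sums lie in $\Lambda$. For each, apply Step 2 to a preimage in $U_0$ to obtain a handlebody with that ramification type. Restore the pairs, add trivial handles, and use Theorem \ref{main}.
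\end{proof}

\section{Realisation of actions}

By \cite[Theorem 8]{Br}, every finite group is the full automorphism group of some Mumford curve. Bradley's argument, combined with Theorem \ref{main}, allows one to prescribe the action.

\begin{Thm}
Let $p>5$ and $h\ge2$. A finite group $G$ acts faithfully on a Mumford curve of genus $h$ over $\mathbb{C}_p$ if and only if there is a $G$-handlebody of genus $h$. If
$$
(g,r)\notin\{(2,0),(1,2),(1,1),(0,4),(0,3)\},
$$
then a type occurring in $H_g(G,\bC)$ belongs to a Mumford curve $X$ with $\Aut X=G$ if and only if it bounds a $G$-handlebody. For $g\ge\max(g_0,3)$, the last equivalence holds for all $p$.
\end{Thm}

\begin{proof}
The first assertion is contained in Theorem \ref{main}. Outside the listed cases, the curves with $\Aut X=G$ form a dense Zariski open subset of each component of $H$ \cite[Theorem 5.1]{MSSV}. This subset meets every non-empty analytic open subset of the component, in particular its Mumford locus if that is non-empty. Now apply Theorems \ref{main} and \ref{stable}.
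\end{proof}

\end{document}
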